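\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bV}{\mathbf V}

\title{Exact and Asymptotically Optimal Use of Nonconcurrent Controls\\ in Platform Trials via Randomized Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonconcurrent controls could make a platform trial more powerful, but such gains are widely regarded as incompatible with strict type I error control when outcomes drift in an unknown way. We show that this barrier disappears when the order in which arms enter is randomized. For $K$ arms entering in turn, we construct tests that borrow through a Gaussian process with hyperparameters learned from earlier controls. Each arm has type I error at most $\alpha$ under the randomization of patients and of entry order, in finite samples, for every time trend and every outcome distribution. In the normal model with at least as many controls as treated patients, the power is within $O\{(\log K+\Lambda)/K\}$ of that of an oracle who knows the law of the trend, where $\Lambda$ is the cumulative prediction error of the working model. For stationary Gaussian trends with spectral density bounded away from zero, every valid test loses at least $\{c+o(1)\}\log K/K$ relative to the oracle. The constant $c$ is explicit, and our test attains it when the kernel is known.
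\end{abstract}

\section{Introduction}

In a platform trial, experimental arms open and close while one control arm keeps enrolling. The natural target for an arm is its effect in the \emph{entire concurrently eligible} (ECE) population, the patients who could have been randomized to it while it was open \citep{qian25,bofill26}. An arm that opens late also inherits a record of \emph{nonconcurrent controls}. Using them could raise power substantially, but patients and care change over time, and borrowing can mistake that change for a treatment effect.

Existing methods handle the trend through assumptions, such as time effects common to all arms \citep{lee20,bofill22}, a smoothing prior \citep{saville22}, or conditional exchangeability \citep{santa25}. Our starting point is the Gaussian process (GP) framework of \citet{qian26}. They prove that, at fixed hyperparameters, nonconcurrent controls increase neither the posterior variance nor a bound on the bias. These results do not control type I error and do not cover learned hyperparameters. In their simulation with an abrupt shift, a nominal 95\% interval has coverage 82.8\%.

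What one would like is the power of the GP when its model is right, together with exact error control when it is wrong. \citet{kopp20} showed that borrowing cannot increase power under strict type I error control when a uniformly most powerful test exists. \citet{bofill22} observed that conditional randomization tests do not help either, because nonconcurrent controls are never reassigned. Recent proposals therefore restrict the drift \citep{kimura26} or average the error over a prior for it \citep{best25}.

Both negative arguments treat the opening time of the arm as fixed. We show that randomizing the order of entry, which leaves the enrollment schedule and sample sizes unchanged, gives the desired combination. We establish three guarantees.
\begin{enumerate}
\item Every arm has type I error at most $\alpha$, with no assumption on the trend, the outcomes or the GP (Theorem~\ref{thm:valid}). If the order is not randomized, the same tests still bound the average error over arms.
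\item In the normal model the tests recover the full oracle gain as $K$ grows, with learned hyperparameters and a finite-sample bound (Theorem~\ref{thm:oracle} and Corollary~\ref{cor}). A strict gain is possible already with two arms (Proposition~\ref{prop}).
\item The smallest possible loss relative to the oracle is of order $\log K/K$, and we find its constant (Theorem~\ref{thm:sharp}).
\end{enumerate}

Several ingredients have precedents. Random start times underlie the single-case tests of \citet{edgington75} and design-based analyses of synthetic controls \citep{bottmer24}. Weighting $p$-values by statistics that are independent of them under the null is standard in multiple testing \citep{westfall04,ignatiadis21}, and \citet{armstrong22} obtain average coverage for shrinkage intervals. Our recursion is a relative of alpha-investing \citep{foster08} and adaptive conformal inference \citep{gibbs21}. \citet{gui26} and \citet{liu26} study the efficiency cost of coverage constraints in the conformal setting, and logarithmic losses are familiar from online budget problems \citep{lueker98}. In conformal prediction the errors are observed, whereas a trial never learns whether a rejection was false. We overcome this with an unbiased estimate of each test's type I error that uses control data alone. To our knowledge, this construction and the three guarantees are new.

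Section~\ref{sec:methods} builds the tests and Section~\ref{sec:theory} states the guarantees. Section~\ref{sec:ext} gives extensions and Section~\ref{sec:num} a ten-arm example. All proofs are in the Supplementary Material.

\section{Methods}\label{sec:methods}

\subsection{Setup and Estimand}

The trial has $K$ consecutive enrollment windows, which we call \emph{slots}. One experimental arm occupies each slot and is analyzed when the slot closes. Let $X_k$ be the control data from slot $k$, and $\F_k=\sigma(X_1,\dots,X_k)$. Fix a one-sided level $\alpha\in(0,1/2)$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $z_x=\Phi^{-1}(1-x)$, and $z=z_\alpha$. Given the order of the arms, the data follow one of two models.

\medskip\noindent\textbf{Model R (randomization only).} The patients in each slot and their potential outcomes are fixed and arbitrary. Assignments follow a known randomization scheme and are independent across slots. The data $X_k$ list the control patients and their outcomes. The null hypothesis for slot $k$ is that its arm changes no patient's outcome. Let $P_k$ be any Fisher randomization $p$-value computed from slot $k$ alone.

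\medskip\noindent\textbf{Model G (normal summaries).} Each slot consists of $L$ time blocks, and $a\in\mathbb R^L$ holds their shares of enrollment. The vector $X_k$ of control block means and the $a$-weighted mean $Y_k$ of the experimental arm satisfy
\[
X_k\sim N(\mu_k,V),\qquad Y_k\sim N(a^T\mu_k+\delta_k,\ s^2),
\]
all independently, with $V\succ0$ and $s>0$ known. The trend $\mu=(\mu_1,\dots,\mu_K)$ is arbitrary. The estimand $\delta_k$ is the ECE effect of the arm in the slot that it actually occupies, and the null hypothesis is $\delta_k\le0$. Put
\[
v^2=a^TVa,\qquad \sigma^2=s^2+v^2,\qquad W_k=Y_k-a^TX_k,\qquad P_k=\Phi(-W_k/\sigma).
\]
With a common outcome variance, $v\le s$ holds when each block has at least as many controls as treated patients.

\medskip
In both models $P_k$ is the usual concurrent $p$-value.

\begin{assumption}[Random entry]\label{ass}
The slot $S$ of the arm under study is uniform on $\{1,\dots,K\}$, and the law of $(X_1,\dots,X_K)$ does not depend on the order of the arms.
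\end{assumption}

The first part holds by design when the order is drawn at random. The second says that the arm on offer does not change who enrolls or how controls fare.

\subsection{Charges and Thresholds}\label{sec:charges}

A system of \emph{charges} consists of functions $A_k=A_k(X_1,\dots,X_k)\ge0$ such that
\begin{equation}\label{eq:budget}
A_1+\dots+A_K\le\alpha K\quad\text{for every control record.}
\end{equation}
In Model G we also require $A_k$ to be nondecreasing as $X_k$ moves in the direction $Va$.

Let $X_k^\sharp$ be a re-randomized copy of the concurrent controls. In Model R, it is obtained by redrawing the assignments in slot $k$ with the observed outcomes held fixed. In Model G,
\[
X_k^\sharp=X_k+Va\,(W_k-\sigma N)/\sigma^2,
\]
where $N$ is a fresh standard normal variable. With $\E^\sharp$ denoting the average over this redraw only, the test is
\begin{equation}\label{eq:test}
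\text{reject in slot $k$ if }\ P_k\le\bar A_k,\qquad \bar A_k=\E^\sharp A_k(X_1,\dots,X_{k-1},X_k^\sharp).
\end{equation}

The constant charges $A_k=\alpha$ give the concurrent analysis. Borrowing comes from charges that are large when the concurrent controls do better than earlier controls predict. An effective arm raises the re-randomized outcomes, and hence its own threshold $\bar A_k$. It does not raise the charge $A_k$, which involves real controls only.

\subsection{Gaussian Process Charges}

Suppose a working model, fitted to the controls before slot $k$, predicts $\mu_k\sim N(m_k,\Sigma_k)$ with $\Sigma_k\succeq0$. The fit is arbitrary and may use independent random numbers, which we include in every $\F_k$. Define
\[
D_k=a^TV(\Sigma_k+V)^{-1}(X_k-m_k),\quad r_k=a^TV(\Sigma_k+V)^{-1}Va,\quad \omega_k^2=\sigma^2-r_k,\quad \rho_k=r_k/\omega_k^2 .
\]
Given $X_k$, the working posterior of $a^T\mu_k$ is $N(a^TX_k-D_k,\,v^2-r_k)$. With a flat prior on the effect, the posterior of $\delta_k$ is $N(W_k+D_k,\omega_k^2)$. The \emph{GP test at level $x$} therefore rejects when $W_k+D_k\ge z_x\omega_k$.

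Since $0<r_k\le v^2$, we have $\rho_k\le1$ whenever $v\le s$. For $\rho_k\le1$, set
\[
Q_k(x)=\Phi\left(\frac{D_k/\omega_k-z_x}{\sqrt{1-\rho_k}}\right),
\]
read as $\mathbb I(D_k/\omega_k\ge z_x)$ if $\rho_k=1$.

\begin{lemma}\label{lem}
Let $x\in(0,1)$ be a function of the data before slot $k$, and suppose $\rho_k\le1$.
\begin{enumerate}
\item[(i)] If $X_k\sim N(m_k,\Sigma_k+V)$, then $Q_k(x)$ has mean $x$.
\item[(ii)] In Model G, the charge $A_k=Q_k(x)$ has threshold $\bar A_k=\Phi\{\sigma(D_k+r_kW_k/\sigma^2-z_x\omega_k)/\omega_k^2\}$, and \eqref{eq:test} is exactly the GP test at level $x$.
\end{enumerate}
\end{lemma}

Together with Theorem~\ref{thm:valid}(i) below, this shows that $Q_k(x)$ is an unbiased estimate of the actual type I error of the GP test, whatever the trend. In Model R we compute the same charges from the control block means, using working values of $V$ and $s$.

\subsection{Testing and Inference}

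The \emph{calibrated GP test} spreads the unspent budget evenly over the remaining slots. Let $n_k=K-k+1$, $\alpha_1=\alpha$ and $c_k=\min(1,n_k\alpha_k/2)$. Define
\begin{equation}\label{eq:rec}
A_k=\begin{cases}c_k\,Q_k(\alpha_k/c_k)&\text{if }\alpha_k<c_k\text{ and }\rho_k\le1,\\ \alpha_k&\text{otherwise,}\end{cases}
\qquad
\alpha_{k+1}=\alpha_k-\frac{A_k-\alpha_k}{K-k}\quad(k<K),
\end{equation}
and apply \eqref{eq:test}. Then $n_{k+1}\alpha_{k+1}=n_k\alpha_k-A_k$, every $\alpha_k$ is positive, and $A_K=\alpha_K$. Hence \eqref{eq:budget} holds with equality. Moving $X_k$ along $Va$ increases $D_k$, so these are valid charges. Note also that $|A_k-\alpha_k|\le1$.

In Model G, a lower confidence bound for $\delta_k$ is the infimum of the values $d$ for which the test, applied to $Y_k-d$, does not reject. When $A_k=Q_k(\alpha_k)$, this is the GP credible bound $W_k+D_k-z_{\alpha_k}\omega_k$.

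\subsection{Kernel}\label{sec:kernel}

Any rule for choosing the kernel from earlier controls is allowed, including maximum marginal likelihood. One rule has a particularly simple theory. Let $\Pi$ be a prior on GP models $\vartheta$, each consisting of a mean and a kernel. Before slot $k$, draw $\vartheta$ from $\Pi$ reweighted by the square root of the marginal likelihood of $X_1,\dots,X_{k-1}$. Take $(m_k,\Sigma_k)$ to be the prediction of that model given those data.

\section{Theoretical Guarantees}\label{sec:theory}

\subsection{Type I Error}

\begin{theorem}[Exact validity]\label{thm:valid}
Consider the test \eqref{eq:test} with any system of charges, in Model R or Model G.
\begin{enumerate}
\item[(i)] For any fixed order, if the null hypothesis holds in slot $k$, the probability of rejection is at most $\E A_k$. Equality holds in Model G when $\delta_k=0$ and $A_k\le1$. The expected number of false rejections is at most $\alpha K$.
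\item[(ii)] Under Assumption~\ref{ass}, the arm under study is falsely rejected with probability at most $\alpha$. In Model G, its lower confidence bound covers $\delta_S$ with probability at least $1-\alpha$.
\end{enumerate}
\end{theorem}

Part (ii) holds for each fixed trend and for any effects of the other arms. The probability includes the draw of the order, just as an ordinary randomization test includes the draw of the assignments. The next result shows that this cannot be avoided. Its first part is the argument of \citet{kopp20} in our setting.

\begin{proposition}[Two slots suffice]\label{prop}
Consider Model G with effect $\delta>0$, for which the concurrent test has power $\Phi(\delta/\sigma-z)$.
\begin{enumerate}
\item[(i)] A test for a fixed slot that has level $\alpha$ for every trend has power at most $\Phi(\delta/\sigma-z)$ for every trend.
\item[(ii)] Let $K\ge2$ and let Assumption~\ref{ass} hold. For any Gaussian law of the trend, including a point mass, some test of the form \eqref{eq:test} has power strictly above $\Phi(\delta/\sigma-z)$ under that law.
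\end{enumerate}
\end{proposition}

\subsection{Oracle Power}

The rest of this section concerns Model G. Call a collection of tests $\tau_k(X_1,\dots,X_k,Y_k)\in[0,1]$ \emph{valid} if $K^{-1}\sum_k\E\tau_k\le\alpha$ at zero effect for every fixed $\mu$. This is the level requirement for an arm with random entry.

To evaluate power, let $\mu\sim N(m^*,\Gamma^*)$. Taking $\Gamma^*=0$ gives a fixed trend. Stars mark quantities computed from the true conditional law of $\mu_k$ given the earlier controls, so $\omega_k^*$ is the oracle's standard error. Fix $\theta>0$ and consider the alternative $\delta_k=\theta\omega_k^*$. This is the constant $\theta s$ for a fixed trend, and it converges to a constant for a stationary one. Let $\Pow=K^{-1}\sum_k\E\tau_k$ under this alternative.

The oracle GP test has power $\beta=\Phi(\theta-z)$ but need not be valid. The concurrent test has the smaller power $\Phi(\theta\omega_k^*/\sigma-z)$ in slot $k$.

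Let $H_k^2=1-\int(p_kp_k^*)^{1/2}$ be the squared Hellinger distance between the working density $p_k$ of $X_k$, namely $N(m_k,\Sigma_k+V)$, and its true conditional density $p_k^*$. Put $\Lambda=\sum_k\E H_k^2$.

\begin{theorem}[Oracle inequality]\label{thm:oracle}
\begin{enumerate}
\item[(i)] Every valid test has $\Pow\le\beta$.
\item[(ii)] If $v\le s$, the calibrated GP test with any working model satisfies
\[
\Pow\ \ge\ \beta-C\,\frac{1+\log K+\Lambda}{K},
\]
where $C$ depends only on $\alpha$ and $\theta$.
\end{enumerate}
\end{theorem}

The working model thus affects power only through how well it predicts the controls. Under a correct model, Lemma~\ref{lem}(i) makes $\alpha_k$ a martingale with increments at most $1/(K-k)$, so it stays near $\alpha$ until the last few slots. The budget is spent exactly, so the first-order effects of its fluctuations on power cancel.

Let $P^*$ and $P_\vartheta$ be the laws of the control record under the truth and under model $\vartheta$.

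\begin{corollary}[Learned hyperparameters]\label{cor}
With the rule of Section~\ref{sec:kernel}, every measurable set $B$ of models satisfies
\begin{equation}\label{eq:Lambda}
\Lambda\le-\log\Pi(B)+\tfrac12\sup_{\vartheta\in B}\KL(P^*\|P_\vartheta).
\end{equation}
In particular, $\Lambda=o(K)$ in each of the following cases, and then $\Pow\to\beta$ if $v\le s$.
\begin{enumerate}
\item[(i)] The trend consists of the values of a fixed piecewise continuous function on a regular grid of $KL$ points in $[0,1]$, and $\Pi$ is a point mass at a centered squared exponential GP on $[0,1]$.
\item[(ii)] The trend is a stationary Gaussian sequence in the block index, and $\Pi$ is a fixed prior on constant means and square-summable covariance sequences whose $\ell^2$ support contains the truth.
\end{enumerate}
In (ii), $\Lambda=O(\log K)$ if the true kernel is squared exponential, or Mat\'ern of known order, and $\Pi$ has a positive continuous density on the mean, variance and length-scale.
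\end{corollary}

Case (i) allows jumps. There the limiting power is that of a trial that knows the control mean, which under equal allocation is equivalent to doubling the sample size.

\subsection{The Exact Price of Validity}

Now let the trend be a stationary Gaussian sequence in the block index, with spectral density bounded away from zero. The posterior variance $v^2-r_k^*$ is then nonincreasing in $k$, so $\rho_k^*$ increases to a limit $\rho>0$. With $\He_n$ the probabilists' Hermite polynomials, define
\[
J(\rho)=\sum_{n\ge1}\frac{\rho^n\,\He_{n-1}(z)^2}{n!}.
\]

\begin{theorem}[Sharp price]\label{thm:sharp}
\begin{enumerate}
\item[(i)] Every sequence of valid tests, even one tailored to $\theta$ and to the law of the trend, satisfies
\[
\liminf_{K\to\infty}\frac{K}{\log K}\,(\beta-\Pow)\ \ge\ \tfrac12\,\theta\,\phi(\theta-z)\,J(\rho).
\]
\item[(ii)] If $\rho\le1$, and in particular if $v\le s$, then $J(\rho)<\infty$. The calibrated GP test with the true working model attains the bound for every $\theta>0$:
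\[
\Pow=\beta-\left\{\tfrac12\,\theta\,\phi(\theta-z)\,J(\rho)+o(1)\right\}\frac{\log K}{K}.
\]
\item[(iii)] If $\rho>1$, then $J(\rho)=\infty$, so no valid test has a loss of order $\log K/K$.
\end{enumerate}
\end{theorem}

The loss in (ii) is the same as reducing the oracle's information $\theta^2$ by the fraction $J(\rho)\log K/K$. For example, take $\alpha=0.025$ and $v=s$, and suppose that borrowing halves the variance of the control mean. Then $\rho=1/3$ and $J(\rho)\approx0.60$.

The lower bound has a simple source. Even when the trend follows the GP, the realized trend inflates the error in some slots. A valid test must offset the excess from slot $j$ in the $K-j$ later slots. Power is concave in the level, so doing this costs a multiple of $1/(K-j)$.

\section{Extensions}\label{sec:ext}

\subsection{Discrete Outcomes and Covariates}
Model R covers binary, count and time-to-event outcomes, and $P_k$ may be based on any covariate-adjusted statistic. Theorem~\ref{thm:valid} needs no change.

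\subsection{Overlapping Arms and Nonuniform Entry}
If the platform keeps several positions open at once, each filled by a succession of arms, apply the method separately to each position. In Model R, re-randomize conditionally on the assignments to the other arms. The proof of Theorem~\ref{thm:valid} then applies conditionally.

If $S$ has a known nonuniform law $\pi$, the same proof gives part (ii) with \eqref{eq:budget} replaced by $\sum_k\pi_kA_k\le\alpha$. If we keep \eqref{eq:budget} and know only that $\pi_k\le\eta/K$, the error is at most $\eta\alpha$.

\section{Numerical Illustration}\label{sec:num}

Take $K=10$, $L=1$, $v=s=1$ and $\alpha=0.025$. Let $\delta=2.80\sqrt2$, so that the concurrent test has power $0.80$. Consider the most favorable case for borrowing, in which $\mu=0$ and the working model is $m_k=\Sigma_k=0$.

For $k\le8$, the charge is $c_k\mathbb I(X_k\ge z_{2/n_k})$, where $c_1=0.125$ and $c_k$ halves after each nonzero charge. The threshold is
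\[
\bar A_k=c_k\,\Phi\bigl[\sqrt2\,\{(X_k+Y_k)/2-z_{2/n_k}\}\bigr].
\]
The last two slots use the threshold $c_9$. The power in slot $k$ is $\E\Phi(2.80-z_{\bar A_k})$, which is a finite sum of one-dimensional integrals.

Approximate quadrature gives powers falling from $0.94$ in the first slot to $0.75$ in the last, with average about $0.86$. A concurrent analysis would need about 17\% more patients to match this. The oracle has power $0.98$. Under any trend the type I error is at most $0.025$, although conditionally on the first slot it can approach $0.125$.

\section{Discussion}

Borrowing is usually presented as a trade of validity for power. When the order of entry is random, the design can supply the validity, and temporal smoothness is needed only for power. Its full benefit is recovered up to a vanishing and unimprovable loss.

The results have limits. The order must be open to randomization, as with a waiting list of arms. Otherwise only the average guarantee of Theorem~\ref{thm:valid}(i) remains. The error conditional on the slot can exceed $\alpha$, as Proposition~\ref{prop}(i) requires of any method that gains power, and a poor working model can lose power relative to the concurrent test.

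The power theory takes the enrollment schedule as given and assumes the normal model. It compares tests based on one arm and the controls available when that arm closes. We have not treated interim analyses or run a simulation study, and the optimal rate for $\rho>1$ remains open.

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\bV=\mathrm{diag}(V,\dots,V)$. We use two standard facts.

\medskip\noindent\textbf{Fact 1} \citep[Chapter 9]{hardy52}. For a finite real sequence, $\sum_{n\ge1}(\sum_{i\ge n}x_i/i)^2\le4\sum_ix_i^2$.

\medskip\noindent\textbf{Fact 2} \citep[Chapters 3--5]{janson97}. For $\xi$ in a centered jointly Gaussian family and $n\ge1$, let $\xi^{\diamond n}=\|\xi\|_2^n\He_n(\xi/\|\xi\|_2)$, with $0^{\diamond n}=0$. This has mean zero, and the following hold.
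\begin{enumerate}
\item[(a)] $\E[\xi^{\diamond n}\eta^{\diamond m}]=\mathbb I(n=m)\,n!\,\Cov(\xi,\eta)^n$.
\item[(b)] If $\mathcal G$ is generated by members of the family, then $\E[\xi^{\diamond n}\mid\mathcal G]=\E[\xi\mid\mathcal G]^{\diamond n}$.
\item[(c)] A polynomial $G$ of degree at most $p$ in the family satisfies $\|G\|_q\le(q-1)^{p/2}\|G\|_2$ for $q\ge2$.
\end{enumerate}
We also use $\int_z^\infty\He_n\phi=\phi(z)\He_{n-1}(z)$, which gives the $L^2(\phi)$ expansion
\begin{equation}\label{eq:herm}
\mathbb I(y>z)-\alpha=\sum_{n\ge1}\frac{\phi(z)\He_{n-1}(z)}{n!}\,\He_n(y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:valid}}

Fix the order and suppose that the null hypothesis holds in slot $k$.

In Model R, the observed outcomes in slot $k$ are the control potential outcomes, whatever the assignment. Hence $\bar A_k=\E[A_k\mid\F_{k-1}]$. The $p$-value is independent of $\F_{k-1}$ and satisfies $P(P_k\le x)\le x$. Therefore $P(P_k\le\bar A_k)\le\E\bar A_k=\E A_k$.

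In Model G, let $U_k=X_k+VaW_k/\sigma^2$. Since $\Cov(X_k,W_k)=-Va$, the vector $U_k$ is independent of $W_k$ and has covariance $V-Vaa^TV/\sigma^2$. Now $X_k^\sharp=U_k-VaN/\sigma$. Thus $\bar A_k$ is independent of $P_k$, and
\[
X_k^\sharp\sim N(\mu_k+Va\,\delta_k/\sigma^2,\ V)
\]
independently of $\F_{k-1}$. For $\delta_k\le0$ we have $P(P_k\le x)\le x$, and monotonicity of the charge gives $\E\bar A_k\le\E A_k$. Both are equalities when $\delta_k=0$ and $x\le1$. The same argument applies conditionally on $\F_{k-1}$.

Summing over the null slots and using $A_k\ge0$ and \eqref{eq:budget} proves (i).

Under Assumption~\ref{ass}, $\E A_k$ does not depend on the order. The probability of a false rejection is therefore at most $K^{-1}\sum_k\E A_k\le\alpha$. If the confidence bound exceeds $\delta_S$, then the test applied to $Y_S-\delta_S$ rejects, and this is a false rejection at zero effect. \qed

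\subsection{Proof of Lemma~\ref{lem}}

Drop the index $k$. With $N'$ an independent standard normal variable,
\[
Q(x)=P\{D+(\omega^2-r)^{1/2}N'\ge z_x\omega\mid D\}.
\]
In (i), $D\sim N(0,r)$, so the left side of the inequality is $N(0,\omega^2)$ and the mean of $Q(x)$ is $x$.

In (ii), replacing $X$ by $X^\sharp$ replaces $D$ by $D+rW/\sigma^2-rN/\sigma$. The two independent noises have total variance $r^2/\sigma^2+\omega^2-r=\omega^4/\sigma^2$, which gives the formula for $\bar A$. The inequality $P\le\bar A$ becomes $-W\omega^2/\sigma^2\le D+rW/\sigma^2-z_x\omega$. Since $\omega^2+r=\sigma^2$, this is $W+D\ge z_x\omega$. \qed

\subsection{Proof of Proposition~\ref{prop}}

(i) Compare the alternative $(\mu,\delta)$ in slot $k$ with the null hypothesis in which $\mu_k$ is replaced by $\mu_k+Va\delta/\sigma^2$ and all else is unchanged. The log likelihood ratio is $\delta W_k/\sigma^2$ plus a constant. The Neyman--Pearson lemma gives the claim.

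(ii) For $0\le t<\alpha$, take $A_1=\alpha+t\,\mathrm{sign}(D_1^*)$, $A_2=\alpha-t\,\mathrm{sign}(D_1^*)$, and $A_k=\alpha$ for $k>2$. Since $W_k\sim N(\delta,\sigma^2)$ is independent of $\bar A_k$, the power in slot $k$ is $\E\Phi(\delta/\sigma-z_{\bar A_k})$. Its derivative at $t=0$ is a positive constant times $\E[d\bar A_k/dt]$.

In slot 2 this expectation is $-\E\,\mathrm{sign}(D_1^*)=0$. In slot 1 it is $\E\{2\Phi(\sigma D'/r_1^*)-1\}$, where $D'=D_1^*+r_1^*W_1/\sigma^2$ is normal with positive mean. This is positive, so a small $t>0$ increases the average power. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}(i)}

Let $Z_k=(W_k+D_k^*)/\omega_k^*$. Under the Gaussian law of the trend, $Z_k$ is independent of $\F_k$. It is $N(0,1)$ at zero effect and $N(\theta,1)$ under the alternative. Given $\F_k$, regard $\tau_k$ as a function $\tau_k(y)$ of the value of $Z_k$.

Put $\lambda=\exp(\theta z-\theta^2/2)$ and $u_k=\int\tau_k\phi-\alpha$. The function $\phi(y-\theta)-\lambda\phi(y)$ has the sign of $y-z$. Hence
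\begin{equation}\label{eq:eps}
\varepsilon_k:=\int|\tau_k(y)-\mathbb I(y>z)|\,|\phi(y-\theta)-\lambda\phi(y)|\,dy=\beta-\int\tau_k(y)\phi(y-\theta)\,dy+\lambda u_k .
\end{equation}
Let $M=\sum_k\E[\tau_k\mid\mu]-\alpha K$, computed at zero effect. Validity says that $M\le0$, and $\E M=\sum_k\E u_k$. Summing \eqref{eq:eps} gives
\begin{equation}\label{eq:regret}
R:=K(\beta-\Pow)=\sum_k\E\varepsilon_k+\lambda\,\E|M|\ \ge\ 0.
\end{equation}
This proves (i). \qed

\medskip
For the test $\mathbb I(y\ge t)$, the quantity \eqref{eq:eps} equals
\[
\psi(t)=\beta-\Phi(\theta-t)+\lambda\{\Phi(-t)-\alpha\}.
\]
This function and its derivatives are bounded. Also $\psi(z)=\psi'(z)=0$ and $\psi''(z)=\theta\phi(\theta-z)$, and $\psi$ is strictly monotone on each side of $z$. Let $\chi(u)=\psi(z_{\alpha+u})$, extended continuously to $[-\alpha,1-\alpha]$, and let $b=\theta\phi(\theta-z)/\{2\phi(z)^2\}$. Taylor expansion and compactness give
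\begin{equation}\label{eq:psi}
\psi(t)\le C\min\{1,(t-z)^2\},\qquad \chi(u)\ge cu^2,\qquad|\chi(u)-bu^2|\le C|u|^3 .
\end{equation}
By the Neyman--Pearson lemma, every test satisfies $\varepsilon_k\ge\chi(u_k)$.

\subsection{Proof of Theorem~\ref{thm:oracle}(ii)}\label{sec:pf2}

Let $e_k=\alpha_k-\alpha$. With the rejection probability computed under the alternative, put
\[
\ell_k=\beta-P(\text{reject in slot }k\mid\F_{k-1})+\lambda\,(\E[A_k\mid\F_{k-1}]-\alpha).
\]
Since $\sum_kA_k=\alpha K$, we have $R=\sum_k\E\ell_k$. Call slot $k$ \emph{regular} if $|e_k|\le\alpha/2$ and $n_k\ge4/\alpha$.

\medskip\noindent\textbf{Irregular slots.} We always have $\ell_k\le1+\lambda(1+|e_k|)$. On an irregular slot, therefore,
\begin{equation}\label{eq:irr}
\ell_k\le C\,\mathbb I(n_k<4/\alpha)+C\min(|e_k|^2,|e_k|^3).
\end{equation}

\noindent\textbf{Regular slots.} Here $c_k=1$ and $A_k=Q_k(\alpha_k)$. By Lemma~\ref{lem}(ii), the test rejects when
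\[
Z_k\ge t_k:=(D_k^*-D_k+z_{\alpha_k}\omega_k)/\omega_k^*.
\]
By the equality case of Theorem~\ref{thm:valid}(i), applied given $\mu$ and $\F_{k-1}$ and then averaged, $\E[A_k\mid\F_{k-1}]=\E[\Phi(-t_k)\mid\F_{k-1}]$. Hence
\begin{equation}\label{eq:reg}
\ell_k=\E[\psi(t_k)\mid\F_{k-1}].
\end{equation}
We claim that $\ell_k\le C(H_k^2+e_k^2)$. Since $\psi$ is bounded, we may assume $H_k^2\le1/2$.

Condition on $\F_{k-1}$ and drop the index $k$. Change coordinates so that $V=I$ and $|a|=v$. Let $T=\Sigma+I$, $T^*=\Sigma^*+I$ and $\Delta=m^*-m$, where $m^*$ here is the true conditional mean of $X_k$. Let $q_i$ be the eigenvalues of $O=T^{*1/2}T^{-1}T^{*1/2}$. The formula for the affinity of two normal laws gives
\[
\tfrac14\Delta^T(T+T^*)^{-1}\Delta+\tfrac12\sum_i\log\frac{1+q_i}{2\sqrt{q_i}}=-\log(1-H^2)\le2H^2\le1 .
\]
Each term is nonnegative. So the $q_i$ lie in a fixed compact subset of $(0,\infty)$, on which the logarithm is at least $c(q_i-1)^2$. In particular $T^*\preceq CT$, and
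\[
\|O-I\|^2+\Delta^TT^{-1}\Delta\le CH^2 .
\]
Now $D-D^*=a^TT^{-1}\Delta+a^T(T^{-1}-T^{*-1})(X-m^*)$ and $T^{-1}-T^{*-1}=T^{*-1/2}(O-I)T^{*-1/2}$. Since $T,T^*\succeq I$,
\[
\E(D-D^*)^2\le v^2(\Delta^TT^{-1}\Delta+\|O-I\|^2)\le Cv^2H^2,\qquad|r-r^*|\le v^2\|O-I\|\le Cv^2H .
\]
Because $\omega,\omega^*\ge s\ge v$, it follows that $|\omega/\omega^*-1|\le CH$. On a regular slot, $|z_{\alpha_k}-z|\le C|e_k|\le C$. Thus $\E(t_k-z)^2\le C(H^2+e_k^2)$, and the claim follows from \eqref{eq:psi}.

\medskip\noindent\textbf{Fluctuation of the level.} By \eqref{eq:rec},
\begin{equation}\label{eq:e}
e_k=-\sum_{j<k}\frac{A_j-\alpha_j}{K-j}.
\end{equation}
Write $A_j-\alpha_j=\eta_j+\nu_j$, where $\nu_j=\E[A_j\mid\F_{j-1}]-\alpha_j$. The $\eta_j$ are martingale differences with variance at most one. Either $A_j=\alpha_j$, or $A_j$ lies in $[0,1]$ and has mean $\alpha_j$ under the working law, by Lemma~\ref{lem}(i). So $|\nu_j|$ is at most the total variation distance between $p_j$ and $p_j^*$, which is at most $\sqrt2H_j$. Orthogonality of the $\eta_j$, and Fact 1 with $i=K-j$, give
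\[
\sum_k\E e_k^2\le2\sum_{j<K}\frac1{K-j}+8\sum_j\E\nu_j^2\le2(1+\log K)+16\Lambda .
\]
Adding the bounds for regular and irregular slots gives $R\le C(1+\log K+\Lambda)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

The first step follows the argument for tempered posteriors in \citet{zhang06}. Let $\mathcal L_k(\vartheta)$ be the likelihood ratio of $P_\vartheta$ to $P^*$ for $X_1,\dots,X_k$. Put $I_k=\int\mathcal L_k^{1/2}d\Pi$, so that $I_0=1$. By the definition of the draw,
\[
\E[I_k/I_{k-1}\mid X_1,\dots,X_{k-1}]=1-\E[H_k^2\mid X_1,\dots,X_{k-1}].
\]
Jensen's inequality and $\log(1-x)\le-x$ give $\Lambda\le-\E\log I_K$. Restricting the integral to $B$ and applying Jensen's inequality again gives \eqref{eq:Lambda}.

\medskip\noindent\textbf{Case (i).} We argue as in \citet{seeger08}. Let $\Gamma$ be the working covariance of $\mu$ and $\mathcal H$ the reproducing kernel Hilbert space of the kernel. The normal divergence formula gives
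\[
2\KL(P^*\|P_\vartheta)\le\mu^T(\Gamma+\bV)^{-1}\mu+\log\det(I+\bV^{-1}\Gamma).
\]
The first term is the minimum over $g\in\mathcal H$ of the kernel ridge objective $|\bV^{-1/2}(\mu-g)|^2+\|g\|_{\mathcal H}^2$, with $g$ evaluated on the grid. Since $\mathcal H$ is dense in $C[0,1]$, this minimum is $o(K)$.

For the second term, fix $\epsilon>0$. Split the GP into a step function with $n$ steps and a remainder whose variance is at most $\epsilon$ everywhere. Then $\Gamma\preceq2\Gamma'+2\Gamma''$, where $\Gamma'$ has rank at most $n$ and trace $O(K)$, and $\Gamma''$ has trace at most $\epsilon KL$. For $F,F'\succeq0$ we have $\log\det(I+F+F')\le\log\det(I+F)+\mathrm{tr}\,F'$. The second term is therefore at most $C(n\log K+\epsilon K)$, and so it too is $o(K)$.

\medskip\noindent\textbf{Case (ii).} Let $T$ and $T^*$ now be the covariances of $P_\vartheta$ and $P^*$, both bounded below by $cI$. Applying $q-1-\log q\le q-2+1/q$ to the eigenvalues of $T^{-1}T^*$ bounds the covariance part of $2\KL$ by
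\[
\mathrm{tr}\{T^{-1}(T^*-T)T^{*-1}(T^*-T)\}\le C\|T-T^*\|_F^2 .
\]
Since $T-T^*$ is Toeplitz, $\KL(P^*\|P_\vartheta)\le CK\|\vartheta-\vartheta^*\|^2$, where the norm is the $\ell^2$ norm of the mean and covariance sequence. Taking $B$ to be a ball of arbitrarily small fixed radius gives $\Lambda=o(K)$.

For the two parametric families, $\vartheta$ is a locally Lipschitz function of three parameters, because the kernel and its derivative in the length-scale decay exponentially. A ball of radius $K^{-1/2}$ then has mass at least $cK^{-3/2}$, which gives $\Lambda=O(\log K)$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(i)}

We drop the stars, and all expectations are at zero effect. It suffices to consider a subsequence along which $R=O(\log K)$. By \eqref{eq:regret}, both $\sum_k\E\varepsilon_k$ and $\E|M|$ are then $O(\log K)$.

We will construct a function $G$ of the trend that is nearly uncorrelated with $M$ but is correlated with the error of the oracle test. The conditional sizes $u_k$ must make up the difference.

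\medskip\noindent\textbf{Step 1: functions of the trend that mimic the innovations.} Let $X=(X_1,\dots,X_K)$, with mean $m$ and covariance $\Gamma+\bV$. The variables $\xi_j=D_j/\sqrt{r_j}$ are independent standard normal, and $\xi_j$ is $\F_j$-measurable and independent of $\F_{j-1}$. Write $\xi_j=d_j^T(X-m)$ and define
\[
\zeta_j=d_j^T(\Gamma+\bV)\Gamma^{-1}(\mu-m).
\]
The spectral condition gives $\Gamma\succeq c\bV$ uniformly in $K$, so $\Gamma^{-1}\preceq C(\Gamma+\bV)^{-1}$. Hence the covariance matrix $\Xi$ of the $\zeta_j$ satisfies $\Xi\preceq CI$.

By construction, $\Cov(\zeta_j,X)=\Cov(\xi_j,X)$. Also $W_k$ is independent of $\mu$. Therefore
\[
\Cov(\zeta_j,Z_k)=\Cov(\xi_j,D_k)/\omega_k=\sqrt{\rho_k}\,\mathbb I(j=k).
\]
Let $\mathcal G_k$ be generated by $X_1,\dots,X_k$ and $Y_k$, or equivalently by $X_1,\dots,X_k$ and the independent variable $Z_k$. Then
\begin{equation}\label{eq:proj}
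\E[\zeta_j\mid\mathcal G_k]=\begin{cases}\xi_j,&j<k,\\ \xi_k+\sqrt{\rho_k}\,Z_k,&j=k,\\0,&j>k.\end{cases}
\end{equation}

\noindent\textbf{Step 2: the function $G$.} Fix a degree $p$, on which constants may now depend. Set
\[
h_n=\frac{\rho^{n/2}\phi(z)\He_{n-1}(z)}{n!},\qquad h(\xi)=\sum_{n=1}^ph_n\xi^{\diamond n},\qquad\gamma=\sum_{n=1}^pn!\,h_n^2 .
\]
As $p\to\infty$, $\gamma$ increases to $\phi(z)^2J(\rho)$. Let $\kappa=\lceil(\log K)^{p+1}\rceil$. Put $g_j=1/(K-j)$ for $j\le K-\kappa$, and $g_j=0$ otherwise. Then
\[
\sum_jg_j=\sum_jg_j^2(K-j)=\{1+o(1)\}\log K,\qquad\sum_jg_j^2\le2/\kappa .
\]
Define $G=\sum_jg_jh(\zeta_j)$, a centered function of $\mu$. By the Schur product theorem, the $n$th entrywise power of $\Xi$ has norm at most $C^n$. Fact 2(a) thus gives $\|G\|_2^2\le C/\kappa$.

With $q=\log K$, Fact 2(c) gives $\|G\|_q\le C(\log K)^{-1/2}$. Since $|M|\le K$, we also have $\|M\|_{q/(q-1)}\le K^{1/q}(\E|M|)^{1-1/q}=O(\log K)$. By H\"older's inequality,
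\begin{equation}\label{eq:GM}
\E[GM]=o(\log K).
\end{equation}

\noindent\textbf{Step 3: expanding $\E[GM]$.} Let $G_k=\sum_{j<k}g_jh(\xi_j)$ and $\tilde h_k=h(\xi_k+\sqrt{\rho_k}Z_k)$. By \eqref{eq:proj} and Fact 2(b), $\E[G\mid\mathcal G_k]=G_k+g_k\tilde h_k$. Since $G$ and $G_k$ are centered,
\begin{equation}\label{eq:expand}
\E[GM]=\sum_k\E[G\tau_k]=\sum_k\E[G_ku_k]+\sum_kg_k\E[\tilde h_k\tau_k].
\end{equation}

We first evaluate the last sum for the oracle test. Conditioning on $Z_k$ and using Fact 2(b),
\[
\E[\tilde h_k\mathbb I(Z_k>z)]=\sum_{n=1}^ph_n\rho_k^{n/2}\phi(z)\He_{n-1}(z)\ \longrightarrow\ \gamma\qquad(k\to\infty).
\]
Since $\sum_{k\le K/2}g_k=O(1)$, the $g_k$-weighted sum of these terms is $\{\gamma+o(1)\}\log K$.

Next we bound the effect of replacing the oracle test by $\tau_k$. We have $|\phi(y-\theta)-\lambda\phi(y)|\ge c\min(1,|y-z|)\phi(y)$. Splitting the integral in \eqref{eq:eps} at $|y-z|=t$ gives
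\[
\E|\tau_k-\mathbb I(Z_k>z)|\le t+C\,\E\varepsilon_k/t\qquad(0<t\le1).
\]
The left side is at most one, so it is at most $C(\E\varepsilon_k)^{1/2}$. The norms $\|\tilde h_k\|_2$ are bounded. By the Cauchy--Schwarz and H\"older inequalities, the replacement changes the sum by at most
\[
C\sum_kg_k(\E\varepsilon_k)^{1/4}\le C\Big(\sum_kg_k^{4/3}\Big)^{3/4}\Big(\sum_k\E\varepsilon_k\Big)^{1/4}=O\{(\log K)^{1/4}\}.
\]
Combining this with \eqref{eq:GM} and \eqref{eq:expand},
\begin{equation}\label{eq:offset}
-\sum_k\E[G_ku_k]=\{\gamma+o(1)\}\log K .
\end{equation}

\noindent\textbf{Step 4: the cost of the offset.} For all real $w$ and all $u\in[-\alpha,1-\alpha]$,
\begin{equation}\label{eq:fenchel}
\chi(u)\ge wu-\frac{w^2}{4b}-C|w|^3 .
\end{equation}
Indeed, with $c$ as in \eqref{eq:psi}, if $|u|>|w|/c$ then $wu\le cu^2\le\chi(u)$. Otherwise $\chi(u)\ge bu^2-C|w|^3$, and $bu^2\ge wu-w^2/(4b)$.

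Independence of the $\xi_j$ gives $\E G_k^2=\gamma\sum_{j<k}g_j^2\le C/\kappa$, and so $\sum_k\E G_k^2=\{\gamma+o(1)\}\log K$. By Fact 2(c), $\E|G_k|^3\le C\kappa^{-1/2}\E G_k^2$. Apply \eqref{eq:fenchel} with $w=-2bG_k$, and use \eqref{eq:regret} and \eqref{eq:offset}:
\[
R\ge\sum_k\E\chi(u_k)\ge2b\gamma\log K-b\gamma\log K-o(\log K).
\]
Thus $\liminf R/\log K\ge b\gamma$ for every $p$. Letting $p\to\infty$ gives the bound $b\,\phi(z)^2J(\rho)=\theta\phi(\theta-z)J(\rho)/2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(ii) and (iii)}

By \eqref{eq:herm} and Parseval's identity, $J(1)=\alpha(1-\alpha)/\phi(z)^2$. So $J(\rho)$ is finite for $\rho\le1$.

With the true working model, $\rho_k\le\rho\le1$ for all $k$, so \eqref{eq:irr} and \eqref{eq:reg} apply. On a regular slot $t_k=z_{\alpha_k}$, and hence $\ell_k=\chi(e_k)$. By Lemma~\ref{lem}(i), the $A_j-\alpha_j$ are martingale differences, and they are bounded by one. Since $\sum_{j<k}(K-j)^{-2}\le2/n_k$, Azuma's inequality applied to \eqref{eq:e} gives
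\[
\E|e_k|\le Cn_k^{-1/2},\qquad\E|e_k|^3\le Cn_k^{-3/2}.
\]
The second bound is summable. Hence \eqref{eq:psi}, \eqref{eq:irr} and \eqref{eq:e} yield
\begin{equation}\label{eq:upper}
R\le b\sum_k\E e_k^2+C=b\sum_{j<K}\frac{\E(A_j-\alpha_j)^2}{K-j}+C .
\end{equation}

In the notation of the previous proof, $Q_j(x)=P(\sqrt{\rho_j}\,\xi_j+\sqrt{1-\rho_j}\,N'\ge z_x\mid\xi_j)$. Its variance is $P(N_1\ge z_x,N_2\ge z_x)-x^2$, where $N_1$ and $N_2$ are standard normal with correlation $\rho_j$. This is $4$-Lipschitz in $x$. At $x=\alpha$, \eqref{eq:herm} and Fact 2(a) show that it equals $\phi(z)^2J(\rho_j)\le\phi(z)^2J(\rho)$.

By Markov's inequality, slot $j$ is irregular with probability at most $Cn_j^{-1/2}$. Therefore
\[
\E(A_j-\alpha_j)^2\le\phi(z)^2J(\rho)+Cn_j^{-1/2}.
\]
Substituting in \eqref{eq:upper} gives $R\le b\,\phi(z)^2J(\rho)\log K+C$. The test is valid by Theorem~\ref{thm:valid}, so part (i) supplies the matching lower bound. This proves (ii).

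For (iii), suppose that $\rho>1$ and $J(\rho)<\infty$. Then $f=\sum_{n\ge1}h_n\He_n$ belongs to $L^2(\phi)$. By Fact 2(b) and \eqref{eq:herm},
\[
\E f\bigl(y/\sqrt\rho+\sqrt{1-1/\rho}\,N\bigr)=\mathbb I(y>z)-\alpha\quad\text{for almost every }y .
\]
The left side is a Gaussian convolution of $f$ and is continuous in $y$, which is a contradiction. Hence $J(\rho)=\infty$, and the remaining claim follows from part (i). \qed

\end{document}
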